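\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\tr}{tr}

\title{The Equality Case of the Generalized Lower Bound Theorem\\ for Centrally Symmetric Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the centrally symmetric simplicial polytopes which attain Stanley's lower bound on a $g$-number. This proves a conjecture of Klee, Nevo, Novik and Zheng.
\end{abstract}

\section{Introduction and statement of the theorem}

Let $P\subset\RR^d$ be a simplicial $d$-polytope with $h$-vector $(h_0,\dots,h_d)$, and set $g_r(P):=h_r-h_{r-1}$ for $1\leq r\leq d/2$. R.~Stanley \cite{Stanley80} showed that $g_r(P)\geq0$. P.~McMullen and D.~Walkup \cite{MW} conjectured that $g_r(P)=0$ if and only if $P$ can be triangulated without introducing faces of dimension at most $d-r$. This was proved by S.~Murai and E.~Nevo \cite{MN}.

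From now on $P$ is centrally symmetric, meaning that $P=-P$. The basic example is a cross-polytope, the convex hull of a basis of $\RR^d$ and its negative. Stanley \cite{Stanley87} showed that it has the smallest possible $g$-numbers:

\begin{Proposition}\label{P:Stanley}
If $P$ is a centrally symmetric simplicial $d$-polytope, then $g_r(P)\geq\binom dr-\binom d{r-1}$ for $1\leq r\leq d/2$.
\end{Proposition}

For $r=1$ only the cross-polytope attains this bound. S.~Klee, E.~Nevo, I.~Novik and H.~Zheng \cite{KNNZ} used rigidity theory to find the extremal polytopes for $r=2$, and conjectured a description of them for $r\geq3$. Later Novik and Zheng \cite{NZ} proved a numerical consequence of that conjecture: equality for one $r$ implies equality for all larger $r\leq d/2$. As far as we know, the conjecture itself has remained open for every $r\geq3$. We prove it here.

\begin{Theorem}\label{T:main}
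Let $P$ be a centrally symmetric simplicial $d$-polytope and let $2\leq r\leq d/2$. Then $g_r(P)=\binom dr-\binom d{r-1}$ if and only if $P$ has a polytopal subdivision in which
\begin{itemize}\itemsep=0pt
\item[$(i)$] one cell is a $d$-dimensional cross-polytope, the other cells are simplices which occur in antipodal pairs, and
\item[$(ii)$] every cell of dimension at most $d-r$ is a face of $P$.
\end{itemize}
Such a subdivision is unique.
\end{Theorem}

For example, a centrally symmetric simplicial $6$-polytope with $g_3=5$ has $12$ vertices which span a cross-polytope, all of whose $3$-faces are faces of the polytope. For $r=2$ we recover the result of \cite{KNNZ}, that $P$ arises from a cross-polytope by repeatedly stacking on antipodal facets.

The main difficulty is to find the cross-polytope. Our argument loosely resembles J.~Murray's determination of the self-dual $2$-modular irreducible modules of the alternating groups \cite{Murray}. There, terms which are paired by an involution cancel from an invariant, so a non-zero invariant forces a self-dual summand. A count then shows that nothing else is self-dual. We work in characteristic zero, where the invariant is a trace and the cancellation takes the following form:

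\begin{Lemma}\label{L:pairs}
Let $t$ be a linear involution of a finite dimensional complex vector space $E$, and let $m_1,\dots,m_s\in E$ be such that the $m_i-tm_i$ form a basis of the $(-1)$-eigenspace of $t$. Let $Y$ be the span of all $m_i$ and $tm_i$. Then $\dim E/Y\geq\tr(t)$, with equality if the $m_i+tm_i$ are linearly independent.
\end{Lemma}

\begin{proof}
We have $\tr(t)=\dim E-2s$. Also $Y$ is the direct sum of the $(-1)$-eigenspace and the span of the $s$ vectors $m_i+tm_i$.
\end{proof}

In Section~\ref{S:pairs} we construct such pairs $m_i$, $tm_i$ in the face ring of $P$. In Section~\ref{S:cross} we show that the unpaired part counts cross-polytopes in the boundary of $P$, and that these fit together. The last step, in Section~\ref{S:proof}, adapts the method of Murai and Nevo.

\section{Known results on face rings and shadows}

\subsection{The face ring of a centrally symmetric polytope}\label{SS:ring}

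We refer to \cite{StanleyBook} for face rings. Let $V$ be the vertex set of $P$ and let $\Delta$ be its boundary complex, whose faces we regard as subsets of $V$. No face contains an antipodal pair $\{v,-v\}$. Put $S:=\CC[x_v\mid v\in V]$ and $x_\sigma:=\prod_{v\in\sigma}x_v$ for $\sigma\subseteq V$. The face ring is $\CC[\Delta]:=S/I_\Delta$, where $I_\Delta$ is generated by the $x_\sigma$ with $\sigma\notin\Delta$.

For functions $f,f'\colon V\to\CC$ we write
\[
x_f:=\sum_{v\in V}f(v)x_v,\qquad (f,f'):=\sum_{v\in V}f(v)f'(v).
\]
We call $f$ even or odd according to its behaviour under $v\mapsto-v$. Complex valued linear and affine functions on $\RR^d$ are regarded as functions on $V$, and $\delta_v$ is the indicator function of $v$. Set
\[
\Theta:=\{x_f\mid f\text{ is linear}\},\qquad \ell:=\sum_{v\in V}x_v,\qquad A:=\CC[\Delta]/(\Theta).
\]
Then $\CC[\Delta]$ is free over $\CC[\Theta]$ and $\dim A_j=h_j$. There is an isomorphism $\deg\colon A_d\to\CC$, and $\deg(ab)$ is a perfect pairing between $A_j$ and $A_{d-j}$. The hard Lefschetz theorem for simplicial polytopes \cite{Stanley80,McMullen} states that
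\begin{equation}\label{E:HL}
\ell^{d-2j}\colon A_j\to A_{d-j}\quad\text{is bijective, for }j\leq d/2.
\end{equation}

The hard Lefschetz theorem implies that the face ring of any simplicial $e$-polytope, modulo the linear forms given by all affine functions, vanishes in degrees greater than $e/2$. Apply this to the vertex figure of $P$ at a vertex $u$. Its boundary complex is the link $\Delta_u$ of $u$. Its vertices have the form $u+\lambda_w(w-u)$ with $\lambda_w>0$, and its affine functions are the restrictions of the affine functions on $\RR^d$ which vanish at $u$. After rescaling the variables by the $\lambda_w$, we get
\begin{equation}\label{E:link}
\big(\CC[\Delta_u]/(x_\psi\mid\psi\text{ is affine and }\psi(u)=0)\big)_j=0,\quad\text{for }j\geq d/2.
\end{equation}

Let $t$ be the involution $x_v\mapsto x_{-v}$. It acts on $A$, with eigenspaces $A^+$ and $A^-$. Now $t$ fixes no non-zero monomial of $\CC[\Delta]$ except $1$, and it acts as $-1$ on $\Theta$. So, as in \cite{Stanley87}, its trace on $A_j$ is $\binom dj$. In particular $\deg$ is $t$-invariant, and
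\begin{equation}\label{E:minus}
2\dim A_j^-=h_j-\binom dj=2\dim A_{d-j}^-.
\end{equation}
Thus $g_r(P)=\binom dr-\binom d{r-1}$ if and only if the injection $\ell\colon A_{r-1}^-\to A_r^-$ is bijective.

\subsection{Shadows of set systems}

We need L.~Lov\'asz's form of the Kruskal--Katona theorem, including its case of equality. See \cite[Exercise~13.31]{Lovasz} and \cite{Keevash} for $r=k-1$; the general case follows by iteration.

\begin{Proposition}\label{P:KK}
Let $1\leq r<k$ and let $\mathcal F$ be a family of $\binom xk$ sets of size $k$, where $x\geq k$ is real. Then at least $\binom xr$ sets of size $r$ lie in members of $\mathcal F$. If equality holds, then $x$ is an integer and $\mathcal F$ consists of all $k$-subsets of a set of size $x$.
\end{Proposition}

\section{Antipodal pairs of eigenvectors}\label{S:pairs}

In this section and the next we assume that $2\leq r\leq d/2$ and $g_r(P)=\binom dr-\binom d{r-1}$. Throughout the rest of the paper
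\[
k:=d-r+1.
\]
So $A_k$ is dual to $A_{r-1}$, and $k\geq d/2+1\geq r+1$.

The goal of these two sections, Proposition~\ref{P:cross}, depends only on $\Delta$ and its antipodal map. A small symmetric perturbation of $V$ changes neither. So in these two sections we may also assume that:
\begin{itemize}\itemsep=0pt
\item[(G1)] any $d$ vertices which include no antipodal pair are linearly independent;
\item[(G2)] any $d+1$ vertices which include no antipodal pair are affinely independent.
\end{itemize}

The next lemma rests on the fact that a product of two affine functions is the sum of a linear function and an even function. The rescaling of variables in its proof is a variant of the projective invariance of stresses; see \cite{Lee} for the language of stresses.

\begin{Lemma}\label{L:rescale}
Let $p\ne0$ be an even function on $V$, let $u\in V$ and let $0\ne b\in x_uA_{r-1}$. Suppose that $x_fb=0$ for every even $f$ with $(p,f)=0$. Then one of the following holds:
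\begin{itemize}\itemsep=0pt
\item[$(a)$] $p(u)=0$, and $p$ is supported on fewer than $d$ antipodal pairs;
\item[$(b)$] $p(u)\ne0$, and $p$ is the even part of a function $\zeta$ with $\sum_v\zeta(v)v=0$, whose support has $d+1$ elements and contains no antipodal pair.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\Omega$ be the span of the linear functions, the even functions $f$ with $(p,f)=0$, and $\delta_{-u}$. As $x_ux_{-u}=0$, we have $x_fb=0$ for all $f\in\Omega$.

The affine functions form a space of dimension $d+1$, and those which vanish at $u$ form a subspace $\Psi$ of dimension $d$. So there is an affine function $\varphi\ne0$ such that $(p,\varphi\psi)=0$ for all $\psi\in\Psi$. The odd part of $\varphi\psi$ is linear, and is orthogonal to $p$. Hence $\varphi\psi\in\Omega$ for all $\psi\in\Psi$.

Let $S':=\CC[x_w\mid w\ne u]$ and let $\rho$ be the algebra endomorphism $x_w\mapsto\varphi(w)x_w$ of $S'$. Consider the linear form $g\mapsto\deg(b\rho(g))$ on $S'_{d-r}$. It vanishes on the monomials whose support is not in $\Delta_u$, because $b$ is a multiple of $x_u$. It vanishes on the multiples of $x_\psi$, for $\psi\in\Psi$, because $\rho(x_\psi)=x_{\varphi\psi}$. As $d-r\geq d/2$, it is zero by \eqref{E:link}.

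Choose a real affine hyperplane $H$ which contains the zeros of $\varphi$ in $\RR^d$. We have shown that $\deg(bg)=0$ for each monomial $g$ of degree $d-r$ in the variables $x_w$ with $w\notin H\cup\{u\}$. If $\Omega$ and the corresponding $\delta_w$ spanned all functions on $V$, it would follow that $\deg(bA_{d-r})=0$, whereas $b\ne0$. So some function $\zeta\ne0$ is orthogonal to all of them. This means that $\zeta$ is supported on $H\cup\{u\}$, that
\[
\zeta(-u)=0,\qquad\sum_v\zeta(v)v=0,
\]
and that the even part of $\zeta$ is a multiple of $p$.

Suppose that $0\in H$. By (G1), $H$ contains at most $d-1$ antipodal pairs of vertices. So $\zeta$ is supported on at most $d$ pairs, and a second use of (G1) shows that $\zeta$ is even. Thus $\zeta$ is a non-zero multiple of $p$, and $\zeta(u)=\zeta(-u)=0$. This gives $(a)$.

Suppose that $0\notin H$. Then $H$ contains no antipodal pair, and hence at most $d$ vertices, by (G2). As $\zeta(-u)=0$, the support of $\zeta$ contains no antipodal pair. By (G1) it has more than $d$ elements. So it has exactly $d+1$ elements, and $u$ is one of them. The even part of $\zeta$ is therefore non-zero at $u$, and we get $(b)$ on multiplying $\zeta$ by a scalar.
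\end{proof}

\begin{Proposition}\label{P:pairs}
There are elements $m_1,\dots,m_s\in A_{r-1}$ and functions $\zeta_1,\dots,\zeta_s$ on $V$, none of them even, such that the $m_i-tm_i$ form a basis of $A_{r-1}^-$ and
\[
x_fm_i=(\zeta_i,f)\,\ell m_i,\quad\text{for all }f\colon V\to\CC.
\]
\end{Proposition}

\begin{proof}
Set $T:=A_{r-1}^-$. As $\ell\colon T\to A_r^-$ is bijective, each even function $f$ defines an operator $X_f$ on $T$ by $\ell X_fa=x_fa$. We have $\ell^2X_fX_{f'}a=x_fx_{f'}a$, and $\ell^2$ is injective on $T$ by \eqref{E:HL}. So the $X_f$ commute, and $T$ is the direct sum of their common generalized eigenspaces.

Let $T_p\ne0$ be one of these. Here $p$ is the even function such that $X_f$ has eigenvalue $(p,f)$ on $T_p$. In particular $(p,1)=1$. It is enough to show that $T_p$ is spanned by one vector $m-tm$ of the required kind.

Take a common eigenvector $a\in T_p$ and a vertex $u$ with $p(u)\ne0$. Then $(x_u+x_{-u})a=2p(u)\ell a\ne0$. Replacing $u$ by $-u$ if necessary, we may apply Lemma~\ref{L:rescale} to $b=x_ua$. Case $(b)$ must hold. Let $\zeta$ be the function which it provides, and let $F$ be the support of $\zeta$. Then $p$ has support $F\cup-F$, and $\sum_v\zeta(v)=1$.

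We claim that
\begin{equation}\label{E:support}
x_wT_p=0,\quad\text{for all }w\notin F\cup-F.
\end{equation}
Choose a basis $a_1,a_2,\dots$ of $T_p$ in which all $X_f$ are upper triangular, and suppose that $x_w$ annihilates $a_1,\dots,a_{i-1}$. If $f$ is even and $(p,f)=0$, then $x_fx_wa_i=\ell x_wX_fa_i=0$. So if $x_wa_i\ne0$, then Lemma~\ref{L:rescale} applies at the vertex $w$. But $(a)$ fails because the support of $p$ consists of $d+1$ pairs, and $(b)$ fails because $p(w)=0$. Thus $x_wa_i=0$, and \eqref{E:support} follows by induction.

For $v\in F$ put
\[
y_v:=\frac{x_v-x_{-v}}{\zeta(v)},\qquad z_v:=\frac{x_v+x_{-v}}{\zeta(v)}.
\]
Then $y_v^2=z_v^2$ in $A$. Now let $a\in T_p$ be arbitrary. From \eqref{E:support} and $\Theta a=0$ we get $\sum_{v\in F}\zeta(v)y_va\otimes v=0$ in $A_r\otimes\CC^d$. By (G1), $\zeta$ spans the linear dependencies of $F$. So $y_va$ is independent of $v\in F$. Hence so is $y_v^2a=z_v^2a$.

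The operators $\ell^{-1}z_v$ on $T_p$ are unipotent, as $2p(v)=\zeta(v)$, and we have just seen that their squares coincide. In characteristic zero, a unipotent operator has only one unipotent square root. So $z_va$ is also independent of $v$. We conclude that
\begin{equation}\label{E:independent}
x_va/\zeta(v)\quad\text{and}\quad x_{-v}a/\zeta(v)\quad\text{are each independent of }v\in F.
\end{equation}

Fix $v\in F$, put $\alpha:=\deg(ax_v^k)/\zeta(v)^k$ and let $g$ be a monomial of degree $k$. Write $g(\zeta)$ for its value at $x_w=\zeta(w)$. If $g$ involves a variable outside $F\cup-F$, then $ag=0$ by \eqref{E:support}. If $g$ involves variables from both $F$ and $-F$, then $ag=0$ by \eqref{E:independent} and $x_vx_{-v}=0$. If $g$ is supported on $F$, then $\deg(ag)=\alpha g(\zeta)$ by \eqref{E:independent}. Finally $\deg(ag)=-\deg(a\,tg)$, as $ta=-a$. So in all cases
\begin{equation}\label{E:evaluate}
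\deg(ag)=\alpha\big(g(\zeta)-(tg)(\zeta)\big).
\end{equation}
In particular $a$ is determined by $\alpha$, and $\dim T_p=1$. Scale $a$ so that $\alpha=1$.

If $\sigma$ is a $k$-subset of $F$, then $\deg(ax_\sigma)\ne0$ by \eqref{E:evaluate}, so $\sigma\in\Delta$. Hence evaluation at $\zeta$ vanishes on $(I_\Delta)_k$. It also vanishes on $\Theta$, so it defines a linear form on $A_k$. Let $m\in A_{r-1}$ satisfy $\deg(mg)=g(\zeta)$ for all $g\in A_k$. Then $a=m-tm$, by \eqref{E:evaluate}. As $x_f(\zeta)=(\zeta,f)$ and $\ell(\zeta)=1$, we get $x_fm=(\zeta,f)\ell m$ by pairing with $A_{k-1}$.
\end{proof}

\section{The central cross-polytope}\label{S:cross}

Let $J$ be a set of antipodal pairs of vertices. Write $\Diamond_J$ for the complex of all subsets of $\bigcup J$ which contain no antipodal pair. So $\Diamond_J$ is isomorphic to the boundary of a cross-polytope of dimension $|J|$. Define
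\[
\mathcal C_j:=\{J\mid |J|=j\text{ and }\Diamond_J\subseteq\Delta\}.
\]

\begin{Proposition}\label{P:cross}
There is a set $D$ of $d$ antipodal pairs such that $\mathcal C_k$ consists of all $k$-subsets of $D$.
\end{Proposition}

\begin{proof}
Let $Y$ be the ideal of $A$ generated by the $x_f$ with $f$ odd. As linear functions are odd, $A/Y$ is obtained from $\CC[\Delta]$ by identifying each $x_v$ with $x_{-v}$. This turns $I_\Delta$ into the ideal generated by the squares of the variables and by the squarefree monomials of those $J$ with $\Diamond_J\not\subseteq\Delta$. So
\[
\dim A_j/Y_j=|\mathcal C_j|.
\]
Moreover $t$ acts trivially on $A/Y$, and hence $Y_j=A_j^-\oplus A_1^-A_{j-1}^-$.

Let $m_i$ and $\zeta_i$ be as in Proposition~\ref{P:pairs}. For odd $f$ we have
\begin{equation}\label{E:swap}
x_f(m_i\mp tm_i)=(\zeta_i,f)\,\ell(m_i\pm tm_i).
\end{equation}
As no $\zeta_i$ is even, there is an odd function $f_0$ with $(\zeta_i,f_0)\ne0$ for all $i$.

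Let $j=r$ or $j=k$. By \eqref{E:minus}, both $A_{j-1}^-$ and $A_j^-$ have the same dimension as $A_{r-1}^-$. So \eqref{E:HL} shows that they equal $\ell^{j-r}A_{r-1}^-$ and $\ell^{j-r+1}A_{r-1}^-$, respectively. It follows from \eqref{E:swap} that $Y_j$ is spanned by the vectors $\ell^{j-r+1}m_i$ and their images under $t$. Now Lemma~\ref{L:pairs} applies to $E=A_j$, and gives $|\mathcal C_j|\geq\binom dj$.

The vectors $\ell(m_i+tm_i)$ are linearly independent. Indeed $x_{f_0}$ maps them to non-zero multiples of the $\ell^2(m_i-tm_i)$, which are independent by \eqref{E:HL}. So for $j=r$ the lemma gives equality. Thus
\[
|\mathcal C_k|\geq\binom dk,\qquad|\mathcal C_r|=\binom dr.
\]
Every $r$-subset of a member of $\mathcal C_k$ belongs to $\mathcal C_r$. The result now follows from Proposition~\ref{P:KK}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We return to the given polytope $P$, so (G1) and (G2) are no longer assumed. Suppose first that $g_r(P)=\binom dr-\binom d{r-1}$. Let $D$ be as in Proposition~\ref{P:cross}, put $U:=\bigcup D$ and $\Diamond:=\Diamond_D$, and let $Q$ be the convex hull of $U$.

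Representatives of the pairs in $D$ are linearly independent. For otherwise there is a relation $\sum_{v\in\sigma}\lambda_vv=0$, with $\varnothing\ne\sigma\in\Diamond$ and all $\lambda_v>0$. As $2\leq|\sigma|\leq d<2k$, we can split $\sigma$ into non-empty sets $\sigma_1$ and $\sigma_2$ of size at most $k$. Then $\sigma_1$ and $-\sigma_2$ are disjoint faces of $\Delta$ whose cones share a non-zero vector, which is impossible. So $Q$ is a $d$-dimensional cross-polytope with boundary complex $\Diamond$.

As in \cite{MN}, define
\[
\Gamma:=\{\sigma\subseteq V\mid\text{each subset of $\sigma$ of size at most $k$ belongs to }\Delta\}.
\]
Then $\Gamma=-\Gamma$ contains $\Delta$, and the subcomplex of $\Gamma$ induced on $U$ is $\Diamond$. Let $B$ be the union of $\Gamma$ and the cone over $\Diamond$ with a new apex $o$.

The commuting operators in the next proof are a familiar device in the theory of normal forms; compare \cite{Mourrain}.

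\begin{Lemma}\label{L:CM}
The complex $B$ is Cohen--Macaulay over $\CC$, of dimension $d$.
\end{Lemma}

\begin{proof}
Let $M$ be the ideal of $\CC[\Gamma]$ generated by the $x_w$ with $w\in V\setminus U$. There are exact sequences
\[
0\to M\to\CC[\Gamma]\to\CC[\Diamond]\to0,\qquad
0\to M\to\CC[B]\to\CC[\Diamond][x_o]\to0.
\]
The ring $\CC[\Diamond][x_o]$ is Cohen--Macaulay of dimension $d+1$. So it suffices to show that $M$ is a finitely generated free module over the polynomial ring $\Lambda:=\CC[\Theta,\ell]$.

The first sequence splits over $\CC[\Theta]$, as $\CC[\Diamond]$ is free over this ring. Also $\CC[\Gamma]$ and $\CC[\Delta]$ agree in degrees at most $k$. Put $\overline M:=M/\Theta M$. Then for $j\leq k$ we can identify $\overline M_j$ with a subspace of $A_j$ of dimension $h_j-\binom dj$.

By \eqref{E:HL}, the map $\ell\colon\overline M_{j-1}\to\overline M_j$ is injective for $j\leq r$. For $j=r$ it is bijective, by the hypothesis on $g_r(P)$. As $M$ is generated in degree $1$, it follows that $\overline M/\ell\overline M$ vanishes in all degrees $j\geq r$. So $\overline M_{j-1}=\ell^{j-r}\overline M_{r-1}$ for $j\geq r$. Since $\ell^{k-r+1}$ is injective on $A_{r-1}$, we deduce that $\ell\colon\overline M_{j-1}\to\overline M_j$ is injective for all $j\leq k$.

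Choose a graded subspace $G\subseteq M$ which maps isomorphically onto $\overline M/\ell\overline M$. It lies in degrees at most $r-1$. Set $L:=\Lambda\otimes G$ and let $\pi\colon L\to M$ be the multiplication map, which is surjective. By the last two paragraphs, the Hilbert series satisfy
\[
\Hilb(G)\equiv(1-q)\sum_j\Big(h_j-\binom dj\Big)q^j\equiv(1-q)^{d+1}\Hilb(M)\pmod{q^{k+1}}.
\]
So $\pi$ is bijective in degrees at most $k$.

For $v\in V$, let $\tilde x_v$ be the $\Lambda$-linear endomorphism of $L$ with $\tilde x_v(1\otimes g)=\pi^{-1}(x_vg)$ for $g\in G$. Then $\pi\tilde x_v=x_v\pi$. The commutator of two such operators is $\Lambda$-linear, and maps $1\otimes G$ into the part of $\ker\pi$ of degree at most $r+1\leq k$. So it is zero. This makes $L$ a graded $S$-module, extending its $\Lambda$-module structure, and makes $\pi$ an $S$-homomorphism.

Now $M=\mathfrak a/(\mathfrak a\cap I_\Gamma)$, where $\mathfrak a$ is the ideal of $S$ generated by the $x_w$ with $w\notin U$. The minimal non-faces of $\Gamma$ have size at most $k$, and those inside $U$ are antipodal pairs. So $\mathfrak a\cap I_\Gamma$ is generated by monomials $x_\sigma$ with $|\sigma|\leq k$, and monomials $x_wx_vx_{-v}$ of degree $3\leq k$. The relations among the generators of $\mathfrak a$ have degree $2$. Thus both outer terms of the exact sequence
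\[
\operatorname{Tor}_1^S(M,\CC)\to(\ker\pi)\otimes_S\CC\to L\otimes_S\CC
\]
vanish in degrees greater than $k$. So $\ker\pi$ is generated in degrees at most $k$, where it is zero. Hence $M\cong L$.
\end{proof}

We next realize $B$ as a triangulation of $P$, with $o$ at the origin. Apart from the treatment of $Q$, this follows \cite{MN}.

Suppose that the convex hulls of the faces of $\Gamma$ do not form a geometric realization of $\Gamma$. Then some point is a convex combination of vertices in two different ways, each supported on a face of $\Gamma$. The difference is an affine dependency whose positive and negative supports $\sigma$ and $\tau$ are faces of $\Gamma$. Taking such a dependency of minimal support, we have $|\sigma|+|\tau|\leq d+2$. So we may assume that $|\sigma|\leq d/2+1\leq k$. Then $\sigma$ spans a face of $P$, and this face meets the convex hull of the remaining vertices. That is impossible.

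So $\Gamma$ is a geometric complex in $P$. If $\sigma\in\Gamma\setminus\Diamond$, then the relative interior of its convex hull is connected and misses $\partial Q$. Its closure contains a vertex of $P$ which is not in $U$, and hence not in $Q$. So this relative interior lies outside $Q$. It follows that $B$ is a geometric complex, with $\partial P\subseteq|B|\subseteq P$.

If $|B|$ missed a point of $P$, then radial projection from that point would retract $|B|$ onto $\partial P$. But $\widetilde H_{d-1}(B;\CC)=0$, by Lemma~\ref{L:CM} and Reisner's theorem. So $|B|=P$. Thus $Q$ and the simplices of $\Gamma$ form a subdivision of $P$, and it satisfies $(i)$ and $(ii)$ by the definition of $\Gamma$.

Now take any subdivision which satisfies $(i)$ and $(ii)$, and let $Q'$ be its cross-polytope. By $(ii)$ all vertices of the subdivision lie in $V$. By $(i)$ we have $Q'=-Q'$, so the vertices of $Q'$ form a set $D'$ of $d$ antipodal pairs. Condition $(ii)$ puts every $k$-subset of $D'$ in $\mathcal C_k$. Hence $D'=D$ and $Q'=Q$. It also puts every simplex of the subdivision in $\Gamma$. So this subdivision is a subcomplex of ours. As both cover $P$, they coincide. This proves uniqueness.

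Conversely, suppose that $P$ has a subdivision satisfying $(i)$ and $(ii)$. Cone its cross-polytope from the origin. This gives a triangulated $d$-ball $B$ with boundary $\Delta$. The ideal of $\CC[B]$ generated by the interior faces has Hilbert series $\sum_jh_{d+1-j}(B)q^j/(1-q)^{d+1}$; see \cite[Section~II.7]{StanleyBook}. In particular $g_r(P)=h_r(B)-h_{d+1-r}(B)$. By $(ii)$, a face of $B$ with at most $k$ vertices is interior if and only if the origin is one of its vertices. So
\[
\sum_jh_{d+1-j}(B)q^j\equiv q(1+q)^d\pmod{q^{k+1}}.
\]
The coefficients of $q^k$ and $q^r$ give $h_r(B)=\binom dr$ and $h_{d+1-r}(B)=\binom d{r-1}$. So $g_r(P)=\binom dr-\binom d{r-1}$, and the theorem is proved.

\section{Centrally symmetric spheres}

One can ask for a version of Theorem~\ref{T:main} in which $\partial P$ is replaced by a simplicial sphere with a free involution. Our algebraic arguments use convexity through \eqref{E:HL} and \eqref{E:link}. Lefschetz theorems are known for spheres with generic linear parameters \cite{Adiprasito,PP,KX}. However we need $\Theta$ to be odd and $\ell$ to be even, and such parameters are not generic. We do not know whether the description in Theorem~\ref{T:main} extends to all centrally symmetric spheres when $r\geq3$.

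\begin{thebibliography}{99}\itemsep=0pt

\bibitem{Adiprasito}
Adiprasito K., Combinatorial Lefschetz theorems beyond positivity, arXiv:1812.10454.

\bibitem{KX}
Karu K., Xiao E., On the anisotropy theorem of Papadakis and Petrotou, arXiv:2204.07758.

\bibitem{Keevash}
Keevash P., Shadows and intersections: stability and new proofs, \emph{Adv. Math.} \textbf{218} (2008), 1685--1703.

\bibitem{KNNZ}
Klee S., Nevo E., Novik I., Zheng H., A lower bound theorem for centrally symmetric simplicial polytopes, \emph{Discrete Comput. Geom.} \textbf{61} (2019), 541--561.

\bibitem{Lee}
Lee C.W., P.L.-spheres, convex polytopes, and stress, \emph{Discrete Comput. Geom.} \textbf{15} (1996), 389--421.

\bibitem{Lovasz}
Lov\'asz L., Combinatorial problems and exercises, 2nd ed., North-Holland, Amsterdam, 1993.

\bibitem{McMullen}
McMullen P., On simple polytopes, \emph{Invent. Math.} \textbf{113} (1993), 419--444.

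\bibitem{MW}
McMullen P., Walkup D.W., A generalized lower-bound conjecture for simplicial polytopes, \emph{Mathematika} \textbf{18} (1971), 264--273.

\bibitem{Mourrain}
Mourrain B., A new criterion for normal form algorithms, in Applied Algebra, Algebraic Algorithms and Error-Correcting Codes, \emph{Lecture Notes in Comput. Sci.}, Vol.~1719, Springer, Berlin, 1999, 430--443.

\bibitem{MN}
Murai S., Nevo E., On the generalized lower bound conjecture for polytopes and spheres, \emph{Acta Math.} \textbf{210} (2013), 185--202.

\bibitem{Murray}
Murray J., The duals of the 2-modular irreducible modules of the alternating groups, \emph{SIGMA} \textbf{14} (2018), 033, arXiv:1711.06009.

\bibitem{NZ}
Novik I., Zheng H., The stresses on centrally symmetric complexes and the lower bound theorems, \emph{Algebr. Comb.} \textbf{4} (2021), 541--549.

\bibitem{PP}
Papadakis S.A., Petrotou V., The characteristic 2 anisotropicity of simplicial spheres, arXiv:2012.09815.

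\bibitem{Stanley80}
Stanley R.P., The number of faces of a simplicial convex polytope, \emph{Adv. Math.} \textbf{35} (1980), 236--238.

\bibitem{Stanley87}
Stanley R.P., On the number of faces of centrally-symmetric simplicial polytopes, \emph{Graphs Combin.} \textbf{3} (1987), 55--66.

\bibitem{StanleyBook}
Stanley R.P., Combinatorics and commutative algebra, 2nd ed., Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
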